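# LIFSHITZ TAILS OF DILUTE BINARY NETWORKS: DOUBLE SPIRALS AND THE AMPLITUDE $(\pi/2)|\ln p|$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the edges of the resonance spectrum of the binary random impedance network on the square lattice. The weight of the resonances within a distance $x$ of an edge has been predicted to fall off as $\exp(-C(p)/\sqrt x)$, with $C(p)\approx(\pi/\sqrt2)(|\ln p|-S/2)$ at small concentration $p$, where $S$ is the entropy of hairpin-shaped clusters. We prove that both terms of this amplitude must be changed. For all small enough $p$, the upper and lower amplitudes both equal $(\pi/2)|\ln p|$ minus a positive correction of exact order $|\ln p|^{-1/2}$. In particular, there is no constant entropy term. The result holds at both edges, for the density of resonances and for the Bergman–Milton spectral function. The leading term is attained by double spirals. The order of the correction follows from a rigidity property of nearly optimal clusters.

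## 1 INTRODUCTION

A disordered two-phase medium is often represented by a lattice whose bonds carry independent random conductances. We consider the square lattice, with

$$\sigma=\begin{cases}\sigma_0&\text{with probability }p,\\ \sigma_1&\text{with probability }q=1-p.\end{cases}\tag{1.1}$$

The conductance of a finite sample is a rational function of $\lambda=\sigma_0/(\sigma_0-\sigma_1)$. Its poles lie in $[0,1]$ and are called dielectric resonances [1–3]. In the thermodynamic limit they are described by two positive measures. The density of resonances $\rho$ counts them per site. The spectral function $H$ weights them by their residues, and gives the conductivity through the Bergman–Milton representation [4]

$$\Sigma(\lambda)=\sigma_0\Big(1-\int_0^1\frac{H(dt)}{\lambda-t}\Big).\tag{1.2}$$

For $p\ne1/2$, effective-medium theory puts a gap at each end of the spectrum. Straley [5] argued that the true spectrum has no such gaps, and its tails were related in ref. [1] to Lifshitz singularities [6]. Hesselbo [7] attributed them to long hairpin-shaped clusters. Developing this idea, Jonckheere and Luck [3] predicted

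$$\rho(p,x)\sim H(p,x)\sim\exp\Big(-\frac{C(p)}{\sqrt x}\Big)\qquad(x\to0),\tag{1.3}$$

$$C(p)\approx\frac{\pi}{\sqrt2}\Big(|\ln p|-\frac S2\Big)\qquad(p\ll1),\tag{1.4}$$

where $S$ is the entropy per cell of a flexible hairpin. Their simulations supported the form (1.3), but led them to suspect that other shapes also contribute. Later work has kept this picture of the tails [8].

The closest rigorous result known to us is that of Kirsch and Müller [9]. They obtained the Lifshitz exponent $1/2$ for the Neumann Laplacian of subcritical percolation clusters. That spectrum does not depend on how a cluster is folded in the lattice, whereas here the folding determines the amplitude.

The aim of this paper is to find the dilute behaviour of the amplitude. For a measure $\mu$, define

$$C_-[\mu]=\liminf_{x\to0}\big(-\sqrt x\,\ln\mu((0,x])\big),\qquad C_+[\mu]=\limsup_{x\to0}\big(-\sqrt x\,\ln\mu((0,x])\big).\tag{1.5}$$

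Our main result is the following.

*There are absolute constants $q_0>0$ and $K$ such that, if $0<\min(p,q)\le q_0$ and $L=|\ln\min(p,q)|$, then*

$$\boxed{\ \frac\pi2L-\frac{K}{\sqrt L}\ \le\ C_-[\mu]\ \le\ C_+[\mu]\ \le\ \frac\pi2L-\frac1{100\sqrt L}\ }\tag{1.6}$$

*for $\mu=\rho$ and for $\mu=H$. The same holds at the other edge, with $[1-x,1)$ in place of $(0,x]$.*

This disproves eq. (1.4). The slope is smaller by a factor $\sqrt2$, and the constant term vanishes.

The change of slope has a simple origin. In a hairpin, each arm faces the opposite polarity on one side only. If the two arms are wound around each other, like the foils of a rolled capacitor, both sides are used. The lowest resonance of a cluster of $n$ bonds then drops from $\pi^2/(2n^2)$ to $\pi^2/(4n^2)$. We must also show that nothing does better, that nearly optimal clusters are few, and that spiral modes couple to the applied field.

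Section 2 sets up the formalism and reduces the problem to one edge. Section 3 proves the first inequality of eq. (1.6). The last inequality is proved for $\rho$ in section 4 and for $H$ in section 5. Section 6 discusses some consequences.

## 2 THEORETICAL BACKGROUND

### 2.1 Resonances and spectral function of a periodic network

We use the standard operator formulation [10] on an $N\times N$ torus. A *field* is a function on the bonds, which are oriented along the axes. Norms are $\ell^2$ norms, and a subscript restricts the sum to a given set. The letter $K$ denotes absolute constants, which may change from line to line.

Let $Q$ be the set of bonds of conductance $\sigma_1$, and $\chi$ its indicator. Clusters are the connected components of $Q$, an isolated site counting as a cluster. For a potential $u$, put

$$\mathcal E(u)=\|\chi\nabla u\|^2,\qquad\mathcal D(u)=\|\nabla u\|^2.\tag{2.1}$$

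Let $\Gamma$ be the orthogonal projector onto the space $\mathcal G$ of gradients. The resonances are the eigenvalues in $(0,1)$ of $T=\Gamma\chi\Gamma$ acting on $\mathcal G$. The kernel of $T$ consists of the gradients of potentials that are constant on clusters. It is orthogonal to the range of $\Gamma\chi$.

Let $e$ equal 1 on horizontal bonds and 0 on vertical ones. Put $f=\Gamma\chi e$ and $G_z=(T-z)^{-1}\Gamma$. At $\lambda=z$ the conductances are $\sigma_0(1-\chi/z)$, so the electric field $\Phi_z\in e+\mathcal G$ obeys the Kirchhoff equations $\Gamma(\chi-z)\Phi_z=0$. For every $\Psi\in e+\mathcal G$ we therefore have

$$\Phi_z=\Psi-G_z(\chi-z)\Psi=e+(z-T)^{-1}f,\tag{2.2}$$

$$\langle\psi,f\rangle=\langle\psi,(\chi-\lambda)\Psi\rangle\qquad\text{if }T\psi=\lambda\psi.\tag{2.3}$$

Define

$$\rho_N(I)=N^{-2}\,\mathbb E\,\mathrm{tr}\,1_I(T),\qquad\nu_N(I)=N^{-2}\,\mathbb E\|1_I(T)f\|^2.\tag{2.4}$$

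By eq. (2.2), the mean conductivity is

$$\sigma_0\Big[1-\frac1z\Big(q+\int\frac{\nu_N(dt)}{z-t}\Big)\Big].$$

We use the standard fact that the thermodynamic limits exist and do not depend on boundary conditions. For the conductivity at $z<0$ this is homogenisation theory [10, 11]. For $\rho$, a change of boundary conditions has rank $O(N)$. Hence $\rho_N\to\rho$ on $(0,1)$, and $\nu_N$ converges weakly on $[0,1]$ to

$$\nu(dt)=t\,H(dt).\tag{2.5}$$

All estimates below are made at fixed $x$, for all large enough $N$.

### 2.2 Homogeneity and duality

A factor $t$ in a measure does not affect the amplitudes. Indeed, suppose $C_-[t\mu]>0$. Summing over dyadic intervals gives $C_-[\mu]>0$. The inequalities

$$(t\mu)((0,x])\le\mu((0,x])\le x^{-2}(t\mu)((0,x])+\mu((0,x^2])$$

then give $C_\pm[\mu]=C_\pm[t\mu]$. We may thus work with $\nu$ instead of $H$.

Interchange of the phases and planar duality give the identities [3]

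$$\begin{gathered}\rho(p,x)=\rho(1-p,x)=\rho(p,1-x),\qquad xH(p,x)=(1-x)H(1-p,1-x),\\ \Sigma(z)\,\Sigma(1-z)=\sigma_0^2.\end{gathered}\tag{2.6}$$

We claim that it suffices to prove eq. (1.6) for small $q$, at the edge $x=0$. Given the first line of eq. (2.6), we need only check that $H$ and its mirror image $\widetilde H$ then have the same amplitudes.

Set $\sigma_0=1$. The second line of eq. (2.6) gives

$$\Sigma(z)=1+\int\frac{H(dt)}{t-z},\qquad\frac1{\Sigma(z)}=1-\int\frac{\widetilde H(dt)}{t-z}.\tag{2.7}$$

The measure $H$ has no atom at 0, since $Q$ does not conduct [3]. Its tail bound then gives $\Sigma(0^-)<\infty$. Hence $\int\widetilde H(dt)/t=1-\kappa$ with $\kappa>0$.

Put $x'=x-x^2$ and $z=s+i\eta$, with $0\le s\le x'$ and $0<\eta\le x'$. For $\mu=H$ or $\widetilde H$, integration of the Poisson kernel yields

$$\frac\pi4\,\mu([0,x'])\le\int_0^{x'}ds\ \mathrm{Im}\int\frac{\mu(dt)}{t-z}\le\pi\,\mu([0,x])+\frac\eta{x^2}.\tag{2.8}$$

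The integrands for $H$ and $\widetilde H$ are in the ratio $|\Sigma(z)|^2$.

First take $\eta=2H([0,x])$. Then $\mathrm{Re}\,\Sigma(z)\ge1/2$, so that $\widetilde H([0,x'])\le Kx^{-2}H([0,x])$. In particular, the tail of $\widetilde H$ is smaller than any power of $x$.

Next take $\eta>4\widetilde H([0,x])/\kappa$. Splitting the second integral of eq. (2.7) at $x$ and $\sqrt x$ bounds its modulus by

$$\frac\kappa4+o(1)+\frac{1-\kappa}{1-\sqrt x}.$$

Thus $|\Sigma(z)|\le2/\kappa$, and $H([0,x'])\le K\kappa^{-3}x^{-2}\widetilde H([0,x])$. This proves the claim.

From now on $q$ is small, $L=|\ln q|$, and

$$m=\frac{\pi}{2\sqrt x}.\tag{2.9}$$

## 3 UPPER BOUND ON THE TAILS

### 3.1 Lowest resonance of clusters of given size

Let $U$ be the space of real potentials with zero sum on every cluster. They vanish on isolated sites. Put

$$W(u)=\sum_{(\mathbf y,\mathbf y')\notin Q}(u_{\mathbf y}+u_{\mathbf y'})^2.$$

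We claim that

$$\mathcal D(u)+W(u)\le\Big(2\|u\|+\sqrt{2\mathcal E(u)}\Big)^2\qquad(u\in U).\tag{3.1}$$

If $d_{\mathbf y}$ is the number of $Q$-bonds at $\mathbf y$, the left side equals $\mathcal E+2\sum(4-d_{\mathbf y})u_{\mathbf y}^2$. In each nontrivial cluster, choose a bond across which $u$ changes sign or vanishes. Root a spanning tree at the end of this bond where $|u|$ is smaller. The values of $u^2$ at the roots add up to at most $\mathcal E/4$.

If $\mathbf y'$ is the parent of $\mathbf y$, then

$$u_{\mathbf y}^2+u_{\mathbf y'}^2\ge2u_{\mathbf y}^2-2|u_{\mathbf y}|\,|u_{\mathbf y}-u_{\mathbf y'}|.$$

Summing over the trees gives $\sum d_{\mathbf y}u_{\mathbf y}^2\ge2\|u\|^2-\mathcal E/2-2\|u\|\sqrt{\mathcal E}$, and eq. (3.1) follows.

Fiedler's inequality [12] states that a function with zero sum on a connected graph with $n$ sites has energy at least $\mu_n\|u\|^2$, where

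$$\mu_n=4\sin^2\frac{\pi}{2n}.\tag{3.2}$$

If $u\in U$ is supported by clusters of at most $n$ sites, eq. (3.1) therefore gives

$$\mathcal D(u)\le\Big(\frac{2n}\pi+2\Big)^2\mathcal E(u).\tag{3.3}$$

Any potential can be written $w=u+\bar w$, where $\bar w$ is its mean on each cluster and $u\in U$. Since $\nabla\bar w\in\ker T$, we have

$$\mathcal E(u)=\mathcal E(w),\qquad\mathcal D(u)\ge\mathcal D(w)\qquad\text{if }\nabla w\perp\ker T.\tag{3.4}$$

Consequently, *if all clusters have at most $n$ sites, every resonance obeys*

$$\lambda\ge\Big(\frac{2n}\pi+2\Big)^{-2}.\tag{3.5}$$

### 3.2 Slow islands

Consider the sites touched by $Q$, and split them into components that are connected in the full lattice. Each component, with its $Q$-bonds, is called an *island*. An island may contain several clusters. We write $|B|$ for the number of bonds of an island $B$. At most $K^n$ possible islands with $n$ bonds contain a given site.

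Distinct islands are not adjacent, so on $U$ both $\mathcal E$ and $\mathcal D$ are additive over islands. We call $B$ *$x$-slow* if $|B|>2m$, or if $B$ supports a nonzero $u\in U$ with

$$\mathcal E(u)\le x\,\mathcal D(u).\tag{3.6}$$

This property depends on $B$ alone. By eq. (3.3), the inequality (3.6) requires a cluster of at least $m-\pi$ sites. Every slow island thus has $|B|\ge m-5$.

*The number of resonances in $(0,x]$ is at most the number of sites in $x$-slow islands.* Indeed, let $\nabla w$ belong to the corresponding spectral subspace. By eq. (3.4), the associated $u$ obeys eq. (3.6). If $u$ vanishes on the slow islands, additivity forces $u=0$, and hence $\nabla w=0$.

The quantity to be estimated is

$$\beta(x)=\sum_{B\ni\mathbf 0,\ B\ x\text{-slow}}(q/p)^{|B|}.\tag{3.7}$$

The next two subsections establish the following bound.

*There is an absolute $\delta_*>0$ such that, for $0<\delta\le\delta_*$ and $m\ge m_0(\delta)$,*

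$$\#\big\{B\ni\mathbf 0:\ B\text{ is }x\text{-slow},\ |B|\le(1+\delta)m\big\}\le\exp\big(K\delta^{1/3}m\big).\tag{3.8}$$

For large $N$, these islands can be regarded as drawn on the infinite lattice.

### 3.3 Rigidity of nearly optimal islands

Let $B$ be one of the islands counted in eq. (3.8). Take $u$ as in eq. (3.6), normalised by $\|u\|^2=m$.

Since $\mathcal D\le8m$, we have $\mathcal E=O(1/m)$. Eq. (3.1) then gives $\mathcal D+W\le4m+O(1)$, and so $\mathcal E\le\pi^2/m+O(m^{-2})$. Conversely, Fiedler's inequality gives $\mathcal E\ge(1-3\delta)\pi^2/m$. Hence $\mathcal D\ge\mathcal E/x\ge4m(1-3\delta)$, and

$$W\le K\delta m.\tag{3.9}$$

The largest cluster $A$ has $n\ge m-\pi$ sites. The other clusters therefore have at most $3\delta m$ sites in all, and their constants (3.2) exceed $2\mu_n$. Since $\mathcal E-\mu_n\|u\|^2\le K\delta/m$, it follows that

$$\|u\|_A^2\ge(1-K\delta)m,\qquad\mathcal E_A-\mu_n\|u\|_A^2\le K\delta/m,\tag{3.10}$$

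where $\mathcal E_A$ is the energy carried by $A$.

We now compare $A$ with a path by ordering the values of $u$. This device is familiar in spectral graph theory, where related stability results are known [13]. Rank the sites of $A$ so that the values are $v_1\le\dots\le v_n$, and put $g_i=v_{i+1}-v_i$. Let $k_i\ge1$ count the bonds of $A$ from a rank $\le i$ to a rank $>i$. Let $k_i'$ count those from a rank $<i$ to a rank $>i$. Expanding the energy of each bond gives

$$\mathcal E_A\ge\sum_ik_ig_i^2+2\sum_ik_i'g_{i-1}g_i.$$

The path with $n$ sites has the eigenvector $c_i=-\cos(\pi(i-\frac12)/n)$, with eigenvalue $\mu_n$. Its next eigenvalue exceeds $3\mu_n$. Write $v=ac+r$, with $r$ orthogonal to $c$ and to the constants. Eq. (3.10) implies

$$\frac23\sum_i(r_{i+1}-r_i)^2+\sum_i(k_i-1)g_i^2+2\sum_ik_i'g_{i-1}g_i\le\frac{K\delta}m.\tag{3.11}$$

In particular $\max|r_i|\le K\sqrt\delta$. We have $a\ge0$, because $v$ and $c$ both increase. The first part of eq. (3.10) then gives $a\ge1$.

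Let $t_i$ be the distance from $i/n$ to the set $\{0,\frac12,1\}$. Put $\theta=\delta^{1/3}$, fix $s\ge\theta$, and consider the ranks with $t_i\ge s$. They all satisfy $|v_i|\ge s$, and both increments of $c$ adjacent to $i$ are at least $2s/m$.

By the first term of eq. (3.11), all but $K\delta m/s^2$ of these ranks have $g_{i-1},g_i\ge s/m$. By the other two terms, all but $K\delta m/s^2$ of them also have

$$k_{i-1}=k_i=1,\qquad k_i'=0.\tag{3.12}$$

A site obeying eq. (3.12) has exactly two $Q$-bonds.

Give each site of $B$ a sign $\omega_{\mathbf y}=\pm1$ with $\omega_{\mathbf y}u_{\mathbf y}\ge0$, and set $\omega=0$ outside $B$. Call a site of $B$ *regular* if it has exactly two $Q$-bonds, both leading to sites of its own sign, and its other two neighbours have the opposite sign. The remaining sites of $B$ are *defects*.

Suppose that a site with $t_i\ge s$ obeys eq. (3.12). Its two $Q$-neighbours share its sign, since $u$ changes by at most $\sqrt{\mathcal E}<s$ along a $Q$-bond. If it is nevertheless a defect, one of its other two bonds has $u_{\mathbf y}u_{\mathbf y'}\ge0$. That bond contributes at least $s^2$ to $W$. Using eq. (3.9), we conclude that

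$$\#\{\text{defects in }A\text{ with }t_i\ge s\}\le\frac{K\delta m}{s^2}\qquad(s\ge\theta).\tag{3.13}$$

The total number of defects is thus at most $K\theta m$. The same bound holds for the number of indices with $k_i\ne1$.

### 3.4 Entropy of nearly optimal islands

*An island is determined by its defects, the values of $\omega$ on them and on their neighbours, and the states of the bonds at the defects.*

To see this, consider the sum of $\omega$ over the four neighbours of a site. At a defect, this sum is part of the data. At a site outside $B$ but adjacent to it, all neighbours in $B$ are defects, so the data identify the site and give the sum. Everywhere else the sum vanishes, including at regular sites.

These sums determine the finitely supported function $\omega$. If two candidates differed, their sums would differ just above a topmost site of disagreement (the unique continuation argument of ref. [14]). Finally, the $Q$-bonds at a regular site are those leading to its own sign.

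It remains to count the possible sets of defects. Let $k\le M$, and consider the sets of at most $k$ sites that are contained in some connected set of at most $M$ sites, within distance $4m$ of the origin. Their number is at most

$$Km^2\,4^k\binom{2M+2k}{2k}\le Km^2\Big(\frac{11M}k\Big)^{2k}.\tag{3.14}$$

Indeed, list the sites in the order of a tour around a spanning tree of the connected set. The absolute values of the coordinates of the successive displacements add up to at most $2M$.

If $i<j$ and $k_i=k_j=1$, the sites of ranks $i+1,\dots,j$ form a connected set. This is because deleting the corresponding bonds separates three intervals of ranks, while it leaves at most three pieces. The same holds for initial and final intervals. Every interval of ranks can therefore be made connected by adding at most $K\theta m$ sites.

Divide the defects of $A$ into classes. Class 0 has $t_i<\theta$, and class $j\ge1$ has $2^{j-1}\theta\le t_i<2^j\theta$. By eq. (3.13), class $j$ has at most $K4^{-j}\theta m$ elements. It lies in three connected sets of at most $K2^j\theta m$ sites each. The defects outside $A$ number at most $3\delta m$, and lie in the connected set $B$.

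By eq. (3.14), the logarithm of the number of defect sets is at most

$$K\theta m\sum_{j\ge0}(j+1)4^{-j}+K\delta m\ln\frac1\delta+K\ln\frac1\delta\,\ln m\le K\theta m.$$

The local data contribute a further factor $e^{K\theta m}$. This proves eq. (3.8).

### 3.5 Density of resonances and spectral function

Apply eq. (3.8) with $\delta_j=2^jL^{-3/2}$, for all $j\ge0$ such that $\delta_j\le\delta_*$. Put $L'=\ln(p/q)=L-O(q)$. The sum (3.7) splits into three kinds of terms.

- Sizes up to $(1+\delta_0)m$ contribute at most $\exp\big(-L'(m-5)+KmL^{-1/2}\big)$.
- Sizes between $(1+\delta_{j-1})m$ and $(1+\delta_j)m$ contribute at most $\exp\big(-L'm-mL^{-1/2}(2^{j-2}-K2^{j/3})\big)$.
- The remaining sizes exceed $(1+\delta_*/2)m$. The crude count $K^n$ bounds their contribution by $e^{-Lm}$, if $q$ is small.

The quantity $2^{j-2}-K2^{j/3}$ is bounded below. For small $x$, we thus obtain

$$\beta(x)\le\exp\Big(-m\big(L-KL^{-1/2}\big)\Big).\tag{3.15}$$

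Section 3.2 gives $\rho_N((0,x])\le\beta(x)$. This proves the first inequality of eq. (1.6) for $\rho$.

To treat $\nu$, let $Q'$ be obtained from $Q$ by erasing all $x$-slow islands. Primes will refer to $Q'$, and $\xi=\chi-\chi'$. For every bond $b$ and every nonnegative function $Z$ of $Q'$, we have

$$\mathbb E[\xi_bZ]\le\beta(x)\,\mathbb E[Z].\tag{3.16}$$

Indeed, fix a slow island $B$ containing $b$. Erasing $B$ is injective on the configurations that have $B$ as an island. It leaves $Q'$ unchanged, and multiplies the probability by $(p/q)^{|B|}$. Summing over $B$ gives eq. (3.16).

The operator $T'$ has no eigenvalue in $(0,x]$, and $f'\perp\ker T'$. Eq. (2.2) therefore gives

$$\Phi_z'=\sum_{k\ge0}z^k\Phi^{(k)}\quad(|z|<x),\qquad\|\Phi^{(k)}\|\le2Nx^{-k-1}.$$

Let $\Pi$ be the spectral projector of $T$ on $(0,x']$, with $x'=x-x^2$. For an eigenvector $\psi$ in its range, eq. (2.3) with $\Psi=\Phi'_\lambda$ reads $\langle\psi,f\rangle=\langle\psi,\xi\Phi_\lambda'\rangle$. In other words,

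$$\Pi f=\sum_{k\ge0}T^k\,\Pi\,\Gamma\xi\Phi^{(k)}.$$

The fields $\Phi^{(k)}$ depend only on $Q'$. Eq. (3.16) and Minkowski's inequality yield

$$\nu_N((0,x'])\le\frac{4\beta(x)}{(x-x')^2}=\frac{4\beta(x)}{x^4}.\tag{3.17}$$

This proves the first inequality of eq. (1.6) for $H$.

## 4 DOUBLE SPIRALS

### 4.1 Construction

Fix $0<\varepsilon\le1/3$. In sections 4 and 5, asymptotic notation refers to $x\to0$ at fixed $q$ and $\varepsilon$. Our clusters have three parts.

*The core.* Take a square of side $3j$, with $j$ odd, and cut it into $3\times3$ blocks. Visit the blocks row by row, in alternating directions, crossing each from one corner to the opposite one. Each block offers two such paths through its nine sites. This gives $2^{j^2}$ paths that fill the core and join its lower left corner to its upper right corner.

*The winding.* The upper right end steps up, runs along the top side, steps left, and runs down the left side. The other end makes the moves obtained by a half-turn. The path now fills a square that is larger by one ring, and its two ends have exchanged corners. Repeat until the side is $\ell$, so that the path has $n=\ell^2$ sites. We choose $\ell$ and $j$ such that

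$$n=(1+\varepsilon^3)m+O(\sqrt m),\qquad9j^2=\varepsilon n+O(\sqrt m).\tag{4.1}$$

Thus $x$ is of order $\ell^{-4}$.

*The frame.* Surround the square by one more ring. Join the ends of the path to this frame by vertical bonds, at sites $\mathbf y_+$ and $\mathbf y_-$. Keep all the frame bonds except two, one in each half of the frame between $\mathbf y_+$ and $\mathbf y_-$. The two cuts leave an arc $\gamma\ni\mathbf y_+$ and a complementary arc containing $\mathbf y_-$.

The result is a spanning tree $\mathcal S$ of a square $\Lambda$ of side $\ell+2$. Let $\bar\Lambda$ be the set of bonds with at least one end in $\Lambda$. We say that $\mathcal S$ *occurs* if $Q\cap\bar\Lambda=\mathcal S$. This event has probability $(pq)^{n+O(\ell)}$.

### 4.2 Density of resonances

Put $u_i=\cos(\pi(i-\frac12)/n)$ at the $i$-th site of the path. Extend $u$ as a constant from each end of the path to the attached arc, and by zero outside $\Lambda$. Then $\mathcal E(u)=n\mu_n/2\le\pi^2/(2n)$.

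Apart from $O(\ell)$ exceptions, every site of the winding has a neighbour in the next ring that lies on the other arm. Their distances from the core, measured along the arms, differ by $O(\ell)$. The jump of $u$ between them is therefore $2|u_i|+O(1/\ell)$. The bonds inside $\Lambda$ thus contribute to $\mathcal D$ an amount

$$\mathcal D_\Lambda(u)\ge4\sum_{i\notin\text{core}}u_i^2-O(\ell)\ge2n\Big(1-\frac{\pi^2\varepsilon^3}6\Big)-O(\ell).$$

Together with eq. (4.1), this gives for small $x$

$$\mathcal E(u)\le x_*\,\mathcal D_\Lambda(u),\qquad x_*=\Big(1-\frac{\varepsilon^3}4\Big)x.\tag{4.2}$$

Suppose that spirals occur in several disjoint squares. A potential that is constant on clusters is constant on each of these squares. Hence $\mathcal E\le x_*\mathcal D$ on the span of $\ker T$ and the gradients of the trial functions. By the min–max principle, there are at least as many resonances in $(0,x_*]$ as there are spirals. The same calculation with $j=1$ shows that eq. (3.5) is asymptotically attained.

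Packing the torus with copies of $\Lambda$, we obtain

$$\liminf_{N\to\infty}\rho_N((0,x])\ge(\ell+2)^{-2}\,2^{j^2}(pq)^{n+O(\ell)}.\tag{4.3}$$

By eq. (3.15), none of this weight escapes to 0 as $N\to\infty$. Therefore

$$C_+[\rho]\le\frac\pi2(1+\varepsilon^3)\Big(|\ln pq|-\frac{\varepsilon\ln2}9\Big).\tag{4.4}$$

Choose $\varepsilon=1/(6\sqrt L)$. The right side is at most

$$\frac\pi2L-\frac\pi2\Big(\frac{\ln2}{54}-\frac1{216}\Big)\frac1{\sqrt L}+Kq.$$

The coefficient of $-1/\sqrt L$ exceeds $0.012$. This completes the proof of eq. (1.6) for $\rho$.

## 5 STRENGTH OF THE SPIRAL RESONANCES

A resonance may have zero residue [2], so eq. (4.3) does not yet apply to $H$. We shall show that, in most environments, the two cuts of the frame can be placed so that the spiral mode couples to the applied field.

### 5.1 The environment

Fix the square $\Lambda$, and put $x_1=(\ln\ell)^{-4}$. We write $\lesssim$ for inequalities that hold up to a fixed power of $\ln\ell$.

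In this section, primes and $\xi$ refer to the erasure of the $5x_1$-slow islands. By eq. (3.15), the number $\beta_1=\beta(5x_1)$ is smaller than any power of $1/\ell$. Let $Q^\circ=Q'\setminus\bar\Lambda$, with indicator $\chi^\circ$.

The clusters of $Q'$ and $Q^\circ$ have at most $1+\pi/\sqrt{5x_1}$ sites. By eq. (3.5), $T'$ has no eigenvalue in $(0,x_1)$. Consequently

$$\|G_z'\chi'\|\le2/x_1,\qquad\|zG_z'\|\le1\qquad(0<|z|\le x_1/2).\tag{5.1}$$

Fix a horizontal bond $b_0$ inside $\Lambda$. For small $q$ and large $\ell$, the following conditions hold together with probability at least $3/4$.

(a) No erased bond belongs to $\bar\Lambda$, and no $Q$-bond leaves $\Lambda$ at a corner.

(b) $|\Phi_0'(b_0)|\ge1/2$.

(c) The average of $\|\Phi_z'\|_{\bar\Lambda}$ over the circle $|z|=x_1/2$ is $\lesssim\ell$.

Condition (a) fails with probability at most $K\ell^2\beta_1+8q$. Condition (c) follows from eq. (5.1), translation invariance and Markov's inequality.

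For (b), let $u$ be the horizontal coordinate minus its mean on each cluster of $Q'$. Then $f'=T'\nabla u$, so that $\|\Phi_0'-e\|\le\|\nabla u\|$. Hence

$$\mathbb E|\Phi_0'(b_0)-1|^2\le8\,\mathbb E\,u_{\mathbf 0}^2\le8\sum_{k\ge1}k^2(Kq)^k\le Kq.$$

We assume (a)–(c) in the next two subsections.

### 5.2 Short-circuit fluxes

Replace $\Lambda$ by a perfect conductor. Let $\Gamma^\circ$ project onto the gradients of potentials that are constant on $\Lambda$, and put $T^\circ=\Gamma^\circ\chi^\circ\Gamma^\circ$. The sites of $\Lambda$ are isolated in $Q^\circ$, so eqs. (3.3) and (3.4) still apply. Thus $T^\circ$ has no eigenvalue in $(0,x_1)$.

Let $\Psi_z\in e+\mathcal G$ be the field that vanishes inside $\Lambda$ and obeys $\Gamma^\circ(\chi^\circ-z)\Psi_z=0$. For any $\Psi\in e+\mathcal G$ that vanishes inside $\Lambda$,

$$\Psi_z=\Psi-(T^\circ-z)^{-1}\Gamma^\circ(\chi^\circ-z)\Psi.\tag{5.2}$$

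This field is analytic for $|z|<x_1$, because the range of $\Gamma^\circ\chi^\circ$ is orthogonal to $\ker T^\circ$.

Let $F_z(\mathbf y)$ be the flux of $\Psi_z$ leaving $\Lambda$ at the frame site $\mathbf y$, and $F_z(\gamma)$ its sum over an arc. The divergence of $(\chi^\circ-z)\Psi_z$ is $-zF_z$ on the frame and zero elsewhere. The total flux is therefore zero, and there is a field $J_z$ on the frame bonds such that

$$\Gamma(\chi^\circ-z)\Psi_z=z\,\Gamma J_z.\tag{5.3}$$

Up to orientation and an additive constant, $J_z$ is the cumulative sum of $F_z$ around the frame.

*Choose the two cuts so as to maximise $|F_0(\gamma)|$, and call the maximum $M$.* This choice does not depend on the core. Values of $J_0$ on opposite halves of the frame differ by at most $M$, so any two values differ by at most $2M$. Hence $|F_0(\mathbf y)|\le2M$, and we may take $|J_0|\le M$.

We first bound $M$ from below. Eqs. (2.2) and (5.3) give

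$$\Phi_z'=\Psi_z-G_z'\chi'1_{\bar\Lambda}\Psi_z-zG_z'J_z.$$

By (a), each nonzero entry of $\chi'1_{\bar\Lambda}\Psi_z$ is one of the numbers $\pm F_z(\mathbf y)$. Evaluate the identity at $b_0$, where $\Psi_z$ vanishes, and let $z\to0$. Using (b) and eq. (5.1), we get

$$M\gtrsim\ell^{-1/2}.\tag{5.4}$$

We next show that the fluxes hardly vary between $z=0$ and $z=x$. Let $|z|=x_1/2$. Let $\phi$ be the potential of $\Phi_z'$ on $\Lambda$ with zero mean, extended by zero. The Poincaré inequality in a square gives $\|\nabla\phi\|\le K\ell\|\Phi_z'\|_{\bar\Lambda}$.

Insert $\Psi=\Phi_z'-\nabla\phi$ in eq. (5.2). Since $\Gamma(\chi^\circ-z)\Phi_z'=-\Gamma\chi'1_{\bar\Lambda}\Phi_z'$, we find $\|F_z\|\lesssim\ell\,\|\Phi_z'\|_{\bar\Lambda}$. Cauchy's formula and (c) then yield, for $0\le\lambda\le x$,

$$\sum_{\mathbf y}|F_\lambda(\mathbf y)-F_0(\mathbf y)|\lesssim x\,\ell^{5/2}\lesssim\ell^{-3/2}.\tag{5.5}$$

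This is $o(M)$. Thus $|F_\lambda(\gamma)|\ge M/2$, and every sum of $F_\lambda$ over consecutive frame sites is at most $3M$ in modulus.

### 5.3 The spiral mode

Consider the configuration $Q^\circ\cup\mathcal S$, with any core and with the cuts just chosen. Let $\psi=\nabla w$ be a real unit vector in its spectral subspace for $(0,x]$, and put $\Delta=w(\mathbf y_+)-w(\mathbf y_-)$. We claim that

$$|\Delta|\ge\frac1{3\ell}.\tag{5.6}$$

Write $w=u+\bar w$. By eq. (3.4), $\mathcal E(u)\le x$ and $\mathcal D(u)\ge1$. Eq. (3.1) gives $\|u\|\ge\frac12-o(1)$. By Fiedler's inequality, the clusters of $Q^\circ$ contribute only $O(x/x_1)$ to $\|u\|^2$. Hence $\|u\|_\Lambda\ge\frac12-o(1)$.

Now subtract from $w$ a centred linear function along the path from $\mathbf y_-$ to $\mathbf y_+$, so that the end values agree. This does not increase the energy. It leaves a function on a cycle of $n+1$ sites, whose lowest positive Laplacian eigenvalue is $4\sin^2(\pi/(n+1))$. The frame is negligible, since it has $O(\ell)$ sites and $w$ varies by $O(\sqrt{nx})=O(1/\ell)$ over $\Lambda$. Therefore

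$$\|u\|_\Lambda\le\frac{\sqrt x}{2\sin(\pi/(n+1))}+\frac{\ell|\Delta|}2+o(1)\le0.26+\frac{\ell|\Delta|}2+o(1),$$

which proves eq. (5.6).

The linear form $\Delta$ vanishes on no unit vector of the subspace, so the subspace has dimension at most one. By eqs. (4.2) and (3.5), it contains exactly one mode, with $x/2\le\lambda\le x_*$. Summing $\psi$ along a shortest lattice path from $\mathbf y_-$ to $\mathbf y_+$ shows that $\|\psi\|_{\bar\Lambda}\ge\ell^{-2}$.

Apply eq. (2.3) with $\Psi=\Psi_\lambda$, and sum by parts along each arc. The frame bonds of $\mathcal S$ carry energy at most $x$, so that

$$\langle\psi,f\rangle=\lambda\sum_{\mathbf y}w(\mathbf y)F_\lambda(\mathbf y)=\lambda\Big(\Delta\,F_\lambda(\gamma)+O\big(M\sqrt{\ell x}\big)\Big).$$

The first term in parentheses has modulus at least $M/(6\ell)$, while the second is $O(M\ell^{-3/2})$. Together with eq. (5.4), this gives

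$$|\langle\psi,f\rangle|\ge\ell^{-6}.\tag{5.7}$$

### 5.4 Restoring the erased islands

For any configuration, define the field

$$X=(x-T)_+^5f=\frac1{2\pi i}\oint_{|z|=x}(x-z)^5\,\Phi_z\,dz.\tag{5.8}$$

It obeys $\|X\|\le\|1_{(0,x]}(T)f\|$. A superscript $\mathcal S$ will indicate that the bonds of $\bar\Lambda$ have been overwritten by $\mathcal S$. Under the conditions of section 5.3,

$$\|X'^{\mathcal S}\|_{\bar\Lambda}=(x-\lambda)^5\,|\langle\psi,f\rangle|\,\|\psi\|_{\bar\Lambda}\ge2\ell^{-29}.\tag{5.9}$$

We now compare this field with $X^{\mathcal S}$. On the contour, the distance $\eta$ from $z$ to $[0,1]$ is at least $|x-z|/2$, and all resolvents have norm at most $1/\eta$. We drop the subscript $z$.

By (a), the perturbation $V=\chi^{\mathcal S}-\chi$ equals $\chi'^{\mathcal S}-\chi'$. It is supported by $\bar\Lambda$, and $\|V\|\le1$. Eq. (2.2) gives $(1+GV)\Phi^{\mathcal S}=\Phi$, and the resolvent identity gives $(1+GV)^{-1}=1-G^{\mathcal S}V$. The same relations hold with primes. Subtracting,

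$$\Phi^{\mathcal S}-\Phi'^{\mathcal S}=(1-G^{\mathcal S}V)\Big[\Phi-\Phi'-(G-G')V(1-G'^{\mathcal S}V)\Phi'\Big].$$

Thus $\|\Phi^{\mathcal S}-\Phi'^{\mathcal S}\|_{\bar\Lambda}\le R_z$ for all $\mathcal S$ simultaneously, where

$$R_z=\frac4{\eta^2}\Big(\|\Phi-\Phi'\|_{\bar\Lambda}+\|(G-G')1_{\bar\Lambda}\|_{\rm HS}\,\|\Phi'\|_{\bar\Lambda}\Big)\tag{5.10}$$

and HS denotes the Hilbert–Schmidt norm.

We have $\Phi-\Phi'=-G\xi\Phi'$, $G-G'=-G\xi G'$ and $\|\Phi'\|\le2N/\eta$. Eq. (3.16) therefore gives

$$\mathbb E\|\Phi-\Phi'\|^2+\mathbb E\|G-G'\|_{\rm HS}^2\le K\beta_1N^2\eta^{-4}.$$

By translation invariance, restriction to $\bar\Lambda$ multiplies each of these mean squares, and that of $\Phi'$, by at most $K\ell^2/N^2$. Hence $\mathbb ER_z\le K\ell^2\sqrt{\beta_1}\,\eta^{-5}$.

The factor $(x-z)^5$ in eq. (5.8) cancels this singularity. By Markov's inequality, after discarding an event of probability $o(1)$, condition (a) implies

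$$\|X^{\mathcal S}-X'^{\mathcal S}\|_{\bar\Lambda}\le\beta_1^{1/4}\le\ell^{-29}\qquad\text{for all }\mathcal S.$$

With probability at least $1/2$, there are thus at least $2^{j^2}$ spirals with $\|X^{\mathcal S}\|_{\bar\Lambda}\ge\ell^{-29}$.

The law of $X^{\mathcal S}$ is that of $X$ conditioned on the occurrence of $\mathcal S$. Using translation invariance once more, we obtain

$$\nu_N((0,x])\ge\frac{\mathbb E\|X\|_{\bar\Lambda}^2}{K\ell^2}\ge\frac1{K\ell^2}\sum_{\mathcal S}\mathbb P(\mathcal S\text{ occurs})\,\mathbb E\|X^{\mathcal S}\|^2_{\bar\Lambda}\ge\frac{2^{j^2}(pq)^{n+O(\ell)}}{K\ell^{60}}.\tag{5.11}$$

This bound passes to the limit, because $\nu$ has no atom at 0. Eq. (4.4) therefore holds for $\nu$, and hence for $H$. This completes the proof of eq. (1.6).

## 6 DISCUSSION

The dilute Lifshitz amplitude is $(\pi/2)|\ln p|$, with a negative correction of exact order $|\ln p|^{-1/2}$. The proof explains why there is no constant entropy term. Where both the current and the potential are appreciable, a nearly optimal cluster must be an unbranched wire packed against the opposite polarity. Such a packing is determined by its defects.

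Disorder is cheap only near the middle of the wire, where the potential vanishes, and near its ends, where the current vanishes. Disordering a fraction $\varepsilon$ of the wire gains an entropy of order $\varepsilon$ per bond, at a cost of order $\varepsilon^3|\ln p|$. The optimum lies at $\varepsilon\sim|\ln p|^{-1/2}$.

The spiral bound (4.4) for $\rho$ is in fact valid for every $q<1/2$. Small $q$ was used there only to prevent weight from escaping to 0. That also follows from eqs. (3.3) and (3.4), since the density of sites in large clusters tends to zero below the percolation threshold. Letting $\varepsilon\to0$ and using eq. (2.6), we get

$$C_+[\rho]\le\frac\pi2\,|\ln pq|\qquad(p\ne1/2).\tag{6.1}$$

At $p=0.1$ this bound is $3.78$, which is compatible with the value $3.19$ reported in ref. [3]. The line $1.98|\ln p|-1.39$, fitted there for $0.05\le p\le0.2$, crosses the bound near $p=0.03$. It therefore cannot describe lower concentrations.

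Eq. (1.6) also governs the slow relaxation of a network of resistors $R$, with concentration $q\le q_0$, and capacitors $C$. With $\tau=RC$, the current after a voltage step is [3]

$$I(t)\propto\int_0^1\frac{H(dx)}{(1-x)^2}\exp\Big(-\frac x{1-x}\,\frac t\tau\Big).$$

By Laplace's method, all limit points of $-(t/\tau)^{-1/3}\ln I(t)$ as $t\to\infty$ lie between $3(C_-[H]^2/4)^{1/3}$ and $3(C_+[H]^2/4)^{1/3}$. They are therefore equal to

$$3\Big(\frac{\pi L}4\Big)^{2/3}\big(1+O(L^{-3/2})\big).\tag{6.2}$$

The leading term is smaller than the hairpin prediction by a factor $2^{1/3}$.

We have not proved that $C_-=C_+$ at fixed $p$, but only that their difference is $O(|\ln p|^{-1/2})$. The coefficient of the correction, and the behaviour of the amplitude near the percolation threshold, also remain undetermined here.

## REFERENCES

[1] J.P. Clerc, G. Giraud, J.M. Laugier, and J.M. Luck, Adv. Phys. **39** (1990), 191.

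[2] J.P. Clerc, G. Giraud, J.M. Luck, and Th. Robin, J. Phys. A **29** (1996), 4781.

[3] Th. Jonckheere and J.M. Luck, J. Phys. A **31** (1998), 3687; arXiv:cond-mat/9803209.

[4] D.J. Bergman, Phys. Rep. **43** (1978), 377; G.W. Milton, Appl. Phys. Lett. **37** (1980), 300.

[5] J.P. Straley, J. Phys. C **12** (1979), 2143.

[6] I.M. Lifshitz, Adv. Phys. **13** (1964), 483.

[7] B. Hesselbo, D. Phil. Thesis (Oxford, 1994), as described in ref. [3].

[8] N.A. Olekhno and Y.M. Beltukov, arXiv:1801.09233.

[9] W. Kirsch and P. Müller, Math. Z. **252** (2006), 899; arXiv:math-ph/0407047.

[10] K. Golden and G. Papanicolaou, Commun. Math. Phys. **90** (1983), 473; N.B. Murphy, E. Cherkaev, C. Hohenegger, and K.M. Golden, Commun. Math. Sci. **13** (2015), 825.

[11] P. Caputo and D. Ioffe, Ann. Inst. H. Poincaré Probab. Statist. **39** (2003), 505.

[12] M. Fiedler, Czech. Math. J. **23** (1973), 298.

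[13] H. Zhu, arXiv:2609.06818; M. Abdi and E. Ghorbani, arXiv:2609.26699.

[14] F. Delyon and B. Souillard, Commun. Math. Phys. **94** (1984), 289.
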